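\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{cnj}{Conjecture}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{dfn}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}

\title{A base change relation for special values of Barnes' multiple gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshida attached to a ray class $c$ of a totally real field $F$ and a real embedding $\iota$ an invariant $X(c,\iota)$, built from Barnes' multiple gamma functions of rank at most $[F:\Q]$.
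He conjectured that these invariants give the periods of every CM-field which is abelian over $F$.
The periods do not involve $F$, so the conjecture predicts monomial relations between the invariants of different base fields.
We prove these relations for every totally real quadratic extension of a real quadratic field.
They express products of quadruple gamma values through double gamma values.
We also show, assuming the algebraic independence of logarithms, that Stark's numbers are roots of units of the expected field as soon as they are algebraic.
\end{abstract}

\section{Introduction.}

We begin with Yoshida's conjecture on CM-periods.
Let $K$ be a finite abelian extension of a totally real field $F$, and put $G:=\Gal(K/F)$.
Let $S$ be a finite set of places of $F$ containing the infinite and the ramified ones, and let $\zeta_S(s,\tau)$ be the partial zeta function of $\tau\in G$.
Shintani \cite{Shin2} computed $\zeta_S'(0,\tau)$ by means of Barnes' multiple gamma function.
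Yoshida \cite{Yo} separated his formula into one factor for each real embedding $\iota$ of $F$:
\begin{equation*}
\exp(\zeta_S'(0,\tau))=\prod_\iota \Gamma_F(\tau,\iota),\qquad \Gamma_F(\tau,\iota):=\prod_{c}\exp(X(c,\iota)).
\end{equation*}
Here $c$ runs over the ray classes with Artin symbol $\tau$, for a multiple of the conductor whose support is $S$.
The invariant $X(c,\iota)$ is recalled in \S\ref{secX}.
For a character $\chi$ of $G$ we put $X(\chi,\iota):=\sum_c\chi(c)X(c,\iota)$, the sum being over the narrow ray classes modulo the conductor of $\chi$.

\begin{cnj}[{\cite[Chapter III, Conjecture 3.9]{Yo}}] \label{YC}
Let $K\subset\mathbb C$ be a CM-field. Put $\mu(\tau):=1$ for the identity, $\mu(\tau):=-1$ for the complex conjugation, and $\mu(\tau):=0$ otherwise. Then
\begin{equation*}
g_{K/F}(\tau):=\pi^{-\mu(\tau)/2}\exp\Bigl(\frac1{|G|}\sum_{\chi\ \mathrm{odd}}\chi(\tau)\frac{X(\chi,\mathrm{id})}{L(0,\chi)}\Bigr)
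\end{equation*}
is equal modulo $\Qb^\times$ to Shimura's period symbol $p_K(\mathrm{id},\tau)$.
\end{cnj}

The conjecture holds for $F=\Q$ (\cite{An}, \cite{Yo}).
For general $F$, two kinds of monomial relations among the $\exp(X(c,\iota))$ support it.
The first describes a change of modulus \cite[Lemma 5.3]{KY}.
The second is a reflection formula at the real places other than $\iota$, proved by Yoshida for real quadratic fields and by Kashio \cite{Ka} in every degree.
The reflection formula at $\iota$ itself is the algebraicity part of Stark's conjecture. Radchenko and Wheeler \cite{RW} have recently proved it for real quadratic fields.

All of these relations concern a single field $F$.
But $p_K$ does not involve $F$, so Conjecture \ref{YC} also predicts relations between multiple gamma functions of different ranks.
To our knowledge, these were known only where they reduce, by Galois symmetry, to the factorization of $L$-functions.
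Our main result proves them for quadratic extensions of real quadratic fields, for characters of any order.
We write $U_F$ for the group of totally positive units of $F$, and $A^\Q$ for the group of positive roots of the elements of a subgroup $A\subset\R_+$.

\begin{thm} \label{main}
Let $F$ be a real quadratic field, and let $K,G,S$ be as above, with $K$ not necessarily a CM-field.
Let $E\subset K$ be a totally real quadratic extension of $F$, with quadratic character $\eta$.
Define $\Gamma_E$ for $K/E$ and the places above $S$.
Then for $\tau\in\Gal(K/E)$ and a real embedding $\kappa$ of $E$ above $\iota$, we have
\begin{equation*}
\Gamma_E(\tau,\kappa)\equiv\prod_{\sigma\in G}\Gamma_F(\sigma,\iota)^{\eta(\sigma)\zeta_S(0,\tau\sigma^{-1})} \mod \kappa(U_E)^\Q.
\end{equation*}
\end{thm}

One may view this as an analogue of the Hasse--Davenport lifting relation.
It implies that $g_{K/E}(\tau)/g_{K/F}(\tau)$ is a root of a unit, so that Conjecture \ref{YC} for $K/F$ implies it for $K/E$ (Corollary \ref{cor}).
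We do not prove Conjecture \ref{YC} itself, nor Stark's conjecture, in any new case. Our method also needs $[F:\Q]=[E:F]=2$.

The relations of \cite{Ka} and \cite{KY} are proved by rearranging cones and lattices.
This is not available here, because the inverse image of a ray of $F$ under the norm of $E/F$ is a piece of a quadric.
We use instead the orthogonal group of such a quadric, which contains the relative units.
Yoshida's invariant is the sum of two terms. The first depends only on Dirichlet coefficients over $F$. The second is attached to the cycle of relative units.
A Hecke operator makes this cycle a boundary, and the second term then becomes a theta integral, up to a rational multiple of the logarithm of a unit.
Another Hecke operator makes the theta integrals for $E$ and for $F\times F$ equal.

Several of the tools are borrowed.
The smoothing is that of Cassou-Nogu\`es \cite{CN}.
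Signed Shintani domains and the Shintani cocycle are developed in \cite{DF}, \cite{CDG}.
Our differential forms are variants of the transgression forms of \cite{BCG} and the theta forms of \cite{KM}.
Integrals over chains bounding unit cycles are used in \cite{CD} to study Stark units.

The paper is arranged as follows.
In \S\ref{secX} we recall the $X$-invariant and extend it to test functions.
In \S\ref{secrel} we state a version of Theorem \ref{main} for characters (Theorem \ref{char}) and reduce both theorems to Lemma \ref{key}, which is proved in \S\ref{secproof}.
In \S\ref{secapp} we give the application to Conjecture \ref{YC}, and an independent, conditional result on Stark's conjecture in every degree.

\section{Yoshida's \mbox{\boldmath $X$}-invariant.} \label{secX}

We fix a number field $M$ of coefficients.
Real invariants are extended $M$-linearly, so they take values in $M\otimes\R$. This treats all conjugates of a character at once.
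A \emph{test function} on a $\Q$-vector space is an $M$-valued function which vanishes outside a lattice and is periodic under a lattice.

Let $k$ be a totally real field of degree $n$, and $k_+$ its set of totally positive elements.
A \emph{conical function} is a $\Z$-linear combination of indicator functions of open simplicial cones $C(v_1,\dots,v_r)$ with $v_i\in k_+$.
Let $\mathcal P(k)$ be the space of functions on $k_+$ spanned by the products of a test function and a conical function.
For $f\in\mathcal P(k)$ and real embeddings $\kappa\neq\kappa'$, put
\begin{equation*}
\zeta_\kappa(s):=\sum_z f(z)\kappa(z)^{-s},\qquad \zeta_{\kappa\kappa'}(s):=\sum_zf(z)(\kappa(z)\kappa'(z))^{-s}.
\end{equation*}
These series continue meromorphically and are regular at $s=0$, and $Z(f):=\frac1n\sum_\kappa\zeta_\kappa(0)$ lies in $M$ \cite{Shin1}.
The number $\zeta_\kappa'(0)$ is a linear combination of logarithms of Barnes' multiple gamma values.

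\begin{dfn}
Put $v_{\kappa\kappa'}:=\zeta'_{\kappa\kappa'}(0)-\zeta'_\kappa(0)-\zeta'_{\kappa'}(0)$ and
\begin{equation*}
X(f,\kappa):=\zeta_\kappa'(0)+\frac2n\sum_{\kappa'\neq\kappa}v_{\kappa\kappa'}-\frac2{n^2}\sum_{\{\kappa',\kappa''\}}v_{\kappa'\kappa''},
\end{equation*}
where the last sum is over unordered pairs of distinct embeddings.
\end{dfn}

This is the sum of Yoshida's $G$- and $V$-invariants.
For $\alpha\in k_+$ write $(f\circ\alpha)(z):=f(\alpha z)$. Then $Z(f\circ\alpha)=Z(f)$, and
\begin{equation} \label{scale}
X(f\circ\alpha,\kappa)-X(f,\kappa)=Z(f)\log\kappa(\alpha)+\frac{\zeta_\kappa(0)-Z(f)}{n}\log N_{k/\Q}\alpha.
\end{equation}
See \cite[Chapter III, (3.44)]{Yo}, or the proof of \cite[Lemma 5]{Ka}, which treats each Barnes series separately.

For each prime ideal $\mathfrak p$ choose a totally positive generator $\pi_{\mathfrak p}$ of $\mathfrak p^h$, where $h$ is the narrow class number.
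Put $\log_\kappa\mathfrak p:=\frac1h\log\kappa(\pi_{\mathfrak p})$ and extend this to fractional ideals by linearity.
Let $D$ be a Shintani domain, that is, a fundamental domain for $U_k$ which is a finite disjoint union of cones.
Given a narrow ray class $c$ and a fractional ideal $\fb$ in its narrow ideal class, let $f$ be the indicator function of the set of $z\in k_+\cap D$ such that $z\fb$ is an integral ideal in $c$.
In the normalization of \cite{Ka},
\begin{equation*}
X(c,\kappa):=X(f,\kappa)-Z(f)\log_\kappa\fb.
\end{equation*}
For this $f$ we have $\zeta_\kappa(0)=Z(f)=\zeta(0,c)$ \cite[Chapter IV, Corollary 6.3]{Yo}.
By (\ref{scale}), the class of $X(c,\kappa)$ modulo $\Q\log\kappa(U_k)$ is therefore independent of $D$ and $\fb$.
We shall use the following two results.

\begin{thm}[{\cite[Chapter III, (3.11)]{Yo}, \cite[Theorems 1, 2]{Ka}}] \label{known}
\leavevmode
\begin{enumerate}
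\item[{\rm(i)}] We have $\sum_\kappa X(c,\kappa)=\zeta'(0,c)$.
\item[{\rm(ii)}] If $c'$ is the class of the complex conjugation at a real place other than $\kappa$, then $X(c,\kappa)+X(cc',\kappa)\in\Q\log\kappa(U_k)$.
\end{enumerate}
\end{thm}

From here to the end of \S\ref{secproof}, $F$ is a real quadratic field with embeddings $\iota_1,\iota_2$.
Unless another modulus is named, $\equiv$ means congruence modulo $M\otimes\log\iota_1(U_F)=M\otimes\log\iota_2(U_F)$.
The letter $k$ now denotes either a totally real quadratic extension of $F$ or the algebra $F\times F$, and $N$ is the norm from $k$ to $F$.

If $k$ is a field, we put $X(f,\iota):=\sum_{\kappa\mid\iota}X(f,\kappa)$.
If $k=F\times F$, then ideals and characters are pairs, cones and Shintani domains are products, and $\mathcal P(k):=\mathcal P(F)\otimes\mathcal P(F)$. In this case we put
\begin{gather*}
Z(f_1\otimes f_2):=Z(f_1)Z(f_2),\\
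X(f_1\otimes f_2,\iota):=X(f_1,\iota)Z(f_2)+Z(f_1)X(f_2,\iota).
\end{gather*}
In both cases (\ref{scale}) gives $X(f\circ u,\iota)\equiv X(f,\iota)$ for $u\in U_k$.

\begin{lmm} \label{domain}
Let $U\subset U_k$ have finite index, and let $\phi$ be a $U$-invariant test function.
Let $g$ be a conical function with $\sum_{u\in U}g(uz)=1$ whenever $z\in k_+$ and $\phi(z)\ne0$. Then
\begin{equation*}
X(\phi g,\iota)\equiv\sum_{u\in U_k/U}X((\phi\circ u)1_D,\iota),
\end{equation*}
and the corresponding equality holds for $Z$.
\end{lmm}

\begin{proof}
Write $\phi g$ as the finite sum $\sum_{u\in U_k}\phi g1_{uD}$, and compose the $u$-th term with $u$.
The resulting functions add up to $\sum_{u\in U_k/U}(\phi\circ u)1_D$.
\end{proof}

Let $\xi$ be a primitive ray class character of $k$ with values in $M$, extended by zero to the ideals not prime to its conductor.
Put $f_\fb(z):=\xi(z\fb)1_D(z)$ if $z\fb$ is integral, and $f_\fb(z):=0$ otherwise.
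Let $\fb$ run over representatives of the narrow ideal classes. Then $L(0,\xi)=\sum_\fb Z(f_\fb)$, and we put
\begin{equation} \label{Xxi}
X(\xi,\iota):=\sum_\fb\bigl(X(f_\fb,\iota)-Z(f_\fb)\log_\iota N\fb\bigr).
\end{equation}
For a field, this is congruent to $\sum_{\kappa\mid\iota}X(\xi,\kappa)$.
For $\xi=(\chi_1,\chi_2)$, it is congruent to $X(\chi_1,\iota)L(0,\chi_2)+L(0,\chi_1)X(\chi_2,\iota)$.

Let $\fP$ be a fractional ideal prime to the conductor.
If we replace the condition ``$z\fb$ is integral'' by ``$z\fb\subset\fP$'', then $f_\fb$ becomes $\xi(\fP)f_{\fb\fP^{-1}}$.
So the right-hand side of (\ref{Xxi}) becomes congruent to
\begin{equation} \label{euler}
\xi(\fP)\bigl(X(\xi,\iota)-L(0,\xi)\log_\iota N\fP\bigr).
\end{equation}

\section{Monomial relations under base change.} \label{secrel}

A character $\xi$ of $k$ induces a two-dimensional representation $\mathrm{Ind}\,\xi$ of $\Gal(\Qb/F)$.
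For $\xi=(\chi_1,\chi_2)$ this means $\chi_1\oplus\chi_2$.

\begin{thm} \label{char}
Let $k,k'$ be totally real quadratic $F$-algebras as above, with totally odd primitive characters $\xi,\xi'$.
If $\mathrm{Ind}\,\xi\cong\mathrm{Ind}\,\xi'$, then
\begin{equation*}
X(\xi,\iota)\equiv X(\xi',\iota)\qquad(\iota=\iota_1,\iota_2).
\end{equation*}
\end{thm}

By Theorem \ref{known}-(i), the sum of either side over $\iota$ is congruent to $L'(0,\xi)=L'(0,\xi')$.
The content of the theorem thus lies in the difference between the two places. We write
\begin{equation*}
X^-(\,\cdot\,):=X(\,\cdot\,,\iota_1)-X(\,\cdot\,,\iota_2),\qquad \log^-:=\log_{\iota_1}-\log_{\iota_2}.
\end{equation*}

The proof uses test functions which are modified at two auxiliary primes.
Take a finite Galois extension of $\Q$ containing the class fields of $\xi$ and $\xi'$.
By Chebotarev's theorem there are distinct odd unramified primes $p,q$ whose Frobenius elements are complex conjugations.
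They split completely in $k$ and $k'$, and $\xi,\xi'$ take the value $-1$ at every prime above them.
For $v=\infty,p,q$ we choose identifications $F\otimes\Q_v=\Q_v^2$ and $k\otimes\Q_v=\Q_v^4$ such that $Nz=(z_1z_2,z_3z_4)$.
If $k=F\times F$, we let $z_1,z_3$ be the coordinates of the first factor.
All constructions for $k$ are also made for $k'$.

At $q$ we use the function
\begin{equation*}
\psi(z):=\prod_{i=1}^4\psi_0(z_i),\qquad \psi_0:=1_{\Z_q^\times}-q\,1_{q\Z_q^\times}.
\end{equation*}
Note that $\psi_0$ has period $q^2$, has mean zero, and vanishes on $q^2\Z_q$.

At $p$ we let $\SL_2(\Q_p)$ act on $M_2(\Q_p)$ from the left.
Let $T_j$ be the Hecke operator of $\mathrm{diag}(p^j,p^{-j})$. The Hecke algebra is $\Q[T]$ with $T:=T_1$.
For $P\in\Q[T]$ put $\Phi_P:=P\cdot1_{M_2(\Z_p)}$.
This function is invariant under $\GL_2(\Z_p)$ on both sides. So it depends only on the least valuation of the entries and on the valuation of the determinant.

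Let $\lambda$ be the $\Z_p^\times$-invariant linear form on Schwartz functions on $\Q_p$ with $\lambda(1_{p^m\Z_p})=(-1)^m$.
Applying it to each entry gives a linear form $\lambda^{\otimes4}$ on Schwartz functions on $M_2(\Q_p)$.

\begin{lmm} \label{nonvan}
Every nonzero $P_0\in\Q[T]$ has a multiple $P$ with $\lambda^{\otimes4}(\Phi_P)\neq0$.
\end{lmm}

\begin{proof}
We have $\Phi_{T_j}=\sum_\Lambda1_{\Lambda\oplus\Lambda}$, where $\Lambda\subset\Q_p^2$ runs over the lattices of covolume one at distance $2j$ from $\Z_p^2$ in the Bruhat--Tits tree.
Suppose that $\Lambda$ has distance $r$ from the apartment of the diagonal torus.
Then a diagonal matrix carries it to $\{(x,y)\in\Z_p^2\mid x-y\in p^r\Z_p\}$.
Summing over the cosets of $p^r\Z_p^2$ in this lattice, we find $\lambda^{\otimes2}(1_\Lambda)=\pm e_r$, where
\begin{equation*}
e_r=1+\sum_{m=0}^{r-1}\frac4{(p-1)p^{r-m-1}}=1+\beta-\beta p^{-r},\qquad\beta:=\frac{4p}{(p-1)^2}.
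\end{equation*}
Counting vertices, we obtain for $j\ge1$
\begin{equation*}
\begin{split}
\lambda^{\otimes4}(\Phi_{T_j})&=2+2(p-1)\sum_{r=1}^{2j-1}p^{r-1}e_r^2+(p-1)p^{2j-1}e_{2j}^2\\
&=c_1p^{2j}+c_2\,j+c_3+c_4p^{-2j},
\end{split}
\end{equation*}
with constants $c_i$ and $c_2=-8\beta(1+\beta)(p-1)/p\ne0$.

Put $S_j:=p^{-j}(T_0+\dots+T_j)$ and $S_{-1-j}:=-S_j$ for $j\ge0$.
The Hecke relations say that $(S_1-1)S_j=S_{j+1}+S_{j-1}$ for all $j\in\Z$.
Put $u_j:=\lambda^{\otimes4}(\Phi_{S_j})$. For $j\geq0$ we have
\begin{equation} \label{uj}
u_j=c_5p^j+\bigl(\tfrac12c_2\,j^2+c_6\,j+c_7\bigr)p^{-j}+c_8p^{-3j}.
\end{equation}
Suppose that $\lambda^{\otimes4}(\Phi_{P_0S_j})=0$ for all $j$.
Then $(u_j)_{j\in\Z}$ satisfies a nontrivial linear recurrence with constant coefficients, so (\ref{uj}) holds for all $j\in\Z$.
This contradicts $u_{-1-j}=-u_j$, because (\ref{uj}) contains $j^2p^{-j}$ but not $j^2p^j$.
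\end{proof}

The closure of $\{u_1/u_2\mid u\in U_F\}$ in $\Z_p^\times$ is infinite, hence of finite index.
Fix a finite set $\mathcal A\subset F^\times$ of units at $p$ such that the ratios $a_1/a_2$ ($a\in\mathcal A$) represent its cosets.
Fix also representatives, prime to $pq$, of the narrow ideal classes of $F$ and of $k$.
For a representative $\fb$ in $k$, let $\fc$ be the representative of the class of $N\fb$.
Let $b$ run over representatives, modulo $NU_k$, of the totally positive generators of $(N\fb)\fc^{-1}$.

\begin{dfn}
A triple $d=(a,\fb,b)$ with $a\in\mathcal A$ is called a datum of $k$ over $(a,\fc)$. For $z\in k$ we put
\begin{equation*}
\nu(z):=bNz,\qquad Q(z):=\mathrm{Tr}_{F/\Q}(a\nu(z)),\qquad
m(z):=\begin{pmatrix}a_1b_1z_1&z_4\\-a_2b_2z_3&z_2\end{pmatrix},
\end{equation*}
where $m(z)\in M_2(\Q_p)$, so that $\det m(z)=Q(z)$. If $z\in k^\times$ and $z\fb$ is integral outside $p$, we put
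\begin{equation*}
\phi_{d,P}(z):=\sgn(N_{k/\Q}z)\,\xi(z\fb)\,\psi(z)\,\Phi_P(m(z)).
\end{equation*}
Otherwise we put $\phi_{d,P}(z):=0$.
\end{dfn}

There are finitely many data.
Since $\xi$ is totally odd, $\phi_{d,P}$ is a test function. It is even, and it is invariant under $U_k^1:=\{u\in U_k\mid Nu=1\}$.

\begin{lmm} \label{coeff}
Fix $P,a,\fc$, an element $\nu\in F^\times$ and a vector of signs $s\in\{\pm1\}^4$. Then the sum
\begin{equation*}
\sum_{d\text{ over }(a,\fc)}\ \sum_{z\in k^\times/U_k^1,\ \nu(z)=\nu,\ \sgn z=s}\phi_{d,P}(z)
\end{equation*}
has the same value for $(k,\xi)$ and for $(k',\xi')$.
\end{lmm}

\begin{proof}
We may assume that $\sgn\nu=(s_1s_2,s_3s_4)$.
Every fractional ideal $\fa$ of $k$ is of the form $z\fb$ with $\sgn z=s$, where $\fb$ is unique and $z$ is unique modulo $U_k$.
If $N\fa=\nu\fc$, then $\nu/Nz$ is a totally positive generator of $(N\fb)\fc^{-1}$.
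The condition $bNz=\nu$ then determines $b$, and determines $z$ modulo $U_k^1$.
So the sum runs over the ideals $\fa$ of norm $\nu\fc$.

Each term is $\sgn(N_{F/\Q}\nu)\,\xi(\fa)$ times a weight which depends only on $\nu$ and the valuations of $\fa$ above $p,q$.
Hence the sum is a product of local factors.
The factors at $p$ and $q$ agree for $k$ and $k'$ by construction.
The remaining factors agree because $\mathrm{Ind}\,\xi$ and $\mathrm{Ind}\,\xi'$ have the same Euler factors over $F$.
\end{proof}

Given $P$, choose $\epsilon\in U_F$ such that $\iota_1(\epsilon)>1$, $\epsilon-1\in q^2\mathcal O_F$, and $\epsilon$ fixes the $\phi_{d,P}$ for all data of $k$ and $k'$. Put
\begin{gather*}
X_d^-(f):=X^-(f)-Z(f)\log^-N\fb,\\
\Xi_P(\xi):=\sum_d\ \sum_{u\in U_k/U_k^1\epsilon^\Z}X_d^-((\phi_{d,P}\circ u)1_D).
\end{gather*}

\begin{lmm} \label{key}
There is a nonzero $P_0\in\Q[T]$ such that $\Xi_P(\xi)\equiv\Xi_P(\xi')$ for every multiple $P$ of $P_0$.
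\end{lmm}

This is the main step, and its proof occupies \S\ref{secproof}. We first deduce the two theorems from it.

\begin{proof}[Proof of Theorem \ref{char}]
Take $P_0$ from Lemma \ref{key}, and then $P$ from Lemma \ref{nonvan}.
Fix $\fb$. As $b$ and $u$ vary in the definition of $\Xi_P(\xi)$, the element $y:=abNu$ runs over a coset of $U_F$ modulo $\epsilon^{2\Z}$.
The function $\Phi_P(m(uz))$ of $z$ depends on $a,b,u$ only through $y_1/y_2\in\Z_p^\times$.
By the choice of $\mathcal A$, its average over $a,b,u$ is therefore the average $\overline\Phi$ of $\Phi_P(m(z))$ under $(\Z_p^\times)^4$.

The function $\psi\overline\Phi$ is a finite sum $\sum_\fP c_\fP1_\fP$ with $c_\fP\in\Q$, where $\fP$ runs over fractional ideals supported above $pq$.
By (\ref{euler}),
\begin{equation*}
\Xi_P(\xi)\equiv|\mathcal A|\,[U_F:\epsilon^{2\Z}]\sum_\fP c_\fP\,\xi(\fP)\bigl(X^-(\xi)-L(0,\xi)\log^-N\fP\bigr).
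\end{equation*}
Under our numbering of the primes, the quantities $c_\fP$, $\xi(\fP)$, $N\fP$ and $L(0,\xi)$ are the same for $k'$.
Moreover
\begin{equation*}
\sum_\fP c_\fP\,\xi(\fP)=(2+2q)^4\lambda^{\otimes4}(\Phi_P)\in\Q^\times.
\end{equation*}
So Lemma \ref{key} gives $X^-(\xi)\equiv X^-(\xi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In $\R[G]$ put
\begin{equation*}
\theta:=\sum_\sigma\zeta_S(0,\sigma)\sigma,\quad x_F:=\sum_\sigma\log\Gamma_F(\sigma,\iota)\,\sigma,\quad x_E:=\sum_\tau\log\Gamma_E(\tau,\kappa)\,\tau.
\end{equation*}
Let $\sharp$ be the twist $\sigma\mapsto\eta(\sigma)\sigma$.
The theorem says that the coefficients of $2x_E-x_F\theta^\sharp-x_F^\sharp\theta$ lie in $\Q\log\kappa(U_E)$.
As $\Q[G]$ is a product of fields, it suffices to check that each character $\chi\colon G\to M^\times$ sends this element into $M\otimes\log\kappa(U_E)$.

If $\chi$ is not totally odd, then $\chi(\theta)=\chi(\theta^\sharp)=0$.
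In that case $\chi\circ N$ is even at two places of $E$ at least, so Theorem \ref{known}-(ii) applies to $\chi(x_E)$.

If $\chi$ is totally odd, apply Theorem \ref{char} to $(E,\chi\circ N)$ and $(F\times F,(\chi,\chi\eta))$.
To remove the primes in $S$, let $\delta$ be a variable with $\delta^2=0$.
By (\ref{euler}), removing the primes above a prime $\mathfrak l$ of $F$ multiplies $L(0,\xi)+\delta X(\xi,\iota)$ by the Euler polynomial of $\mathrm{Ind}\,\xi$ at $\mathfrak l$, evaluated at $1-\delta\log_\iota\mathfrak l$.
This factor is the same on both sides.
Hence the sum of $\chi(x_E)$ over the two embeddings $\kappa\mid\iota$ is congruent to $\chi(x_F\theta^\sharp+x_F^\sharp\theta)$.
The two summands agree modulo $M\otimes\log\kappa(U_E)$, since the automorphism of $E/F$ fixes $\chi\circ N$ and permutes the Shintani domains.
\end{proof}

\section{Proof of Lemma \ref{key}.} \label{secproof}

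Until the final comparison we fix a datum $d=(a,\fb,b)$ over $(a,\fc)$, and write $\phi_P:=\phi_{d,P}$.
We identify $V:=k\otimes\R$ with $\R^4$ through $x=(b_1z_1,z_2,b_2z_3,z_4)$. Then
\begin{equation*}
\nu=(x_1x_2,x_3x_4),\qquad Q=a_1x_1x_2+a_2x_3x_4.
\end{equation*}
So the real quadratic space $V$, of signature $(2,2)$, depends only on $a$. On $\R_+^4$ we put
\begin{equation*}
t:=\log\frac{x_1x_2}{x_3x_4}+\log^-\fc,\qquad \ell:=t\circ\epsilon-t=4\log\iota_1(\epsilon).
\end{equation*}
The \emph{blocks} of $V$ are $V_1:=V$ if $k$ is a field, and the two factors $V_1,V_2$ if $k=F\times F$.
We call these the field case and the split case, and write $y^{(j)}$ for the component of $y\in V$ in $V_j$.

We first define regularized sums.
A test function is \emph{admissible} if it is the product of $\psi$ and a Schwartz function of the finite adelic components away from $q$.
A vector $v\in k$ is \emph{good of colour $j$} if it is congruent modulo $q^2\Z_q^4$ to the $j$-th standard basis vector.
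In the split case we only allow vectors of colour $1$ in $V_1$ and of colour $2$ in $V_2$.
The good vectors of a given colour are dense in their block.
In the field case, a \emph{good cone} is spanned by four good vectors of distinct colours.
In the split case, it is a product of two planar cones spanned by good vectors.

Identities between functions on $V$ will be asserted only at the points $z\in k$ with $\psi(z)\ne0$.
No $q$-adic coordinate of such a point is divisible by $q^2$.
Hence it has no zero coordinate with respect to the generators of a good cone.

\begin{dfn}
A function is tame if it is a finite sum of functions $f$ with the following property.
For each block $V_j$ there is a good $v\in V_j$ such that $f$ is smooth on the lines $z+\R v$ with $\psi(z)\neq0$, and on these lines
\begin{equation*}
|\partial_v^nf(y)|\le C_n|y|^{C}|y^{(j)}|^{-n}\qquad(n\ge0)
\end{equation*}
as long as the block components of $y$ stay away from $0$. Here $C$ is independent of $n$.
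A function is negligible if it is a sum of tame functions, each of which is independent of one block.
\end{dfn}

The indicator function of a good cone is tame.
To see this, take a homogeneous partition of unity in each block, and use the $i$-th generator where the $i$-th coordinate is comparable to the norm.
In the field case, the negligible functions are the constants.

\begin{prp} \label{reg}
Let $\phi$ be admissible and $f$ tame. Let $w$ be a smooth function of compact support which is $1$ near $0$. Then
\begin{equation*}
R_\phi(f):=\lim_{L\to\infty}\sum_{z\in k}\phi(z)f(z)w(z/L)
\end{equation*}
exists, is independent of $w$, and has the following properties.
\begin{enumerate}
\item[{\rm(i)}] If $f_i\to f$ pointwise, and the $f_i$ are tame with the same vectors and constants, then $R_\phi(f_i)\to R_\phi(f)$.
\item[{\rm(ii)}] If $\gamma\in\GL_\Q(k)$ preserves the blocks and is the identity modulo $q^2$, then $R_{\phi\circ\gamma}(f\circ\gamma)=R_\phi(f)$.
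\item[{\rm(iii)}] $R_\phi(f)=0$ if $f$ is negligible, and $R_\phi(1_C)\in M$ if $C$ is a good cone.
\item[{\rm(iv)}] If $C$ is a good cone whose generators are totally positive in their blocks, then $X_d^-(\phi1_C)\equiv-R_\phi(t1_C)$.
\end{enumerate}
\end{prp}

\begin{proof}
Multiply a good vector $v$ by a suitable positive integer congruent to $1$ modulo $q^2$.
Then $n\mapsto\phi(z+nv)$ has period $q^2$ and mean zero for every $z$.
The block components of the points in the support of $\phi$ stay away from $0$.
Cut the sum by a smooth partition of unity into regions where each $|z^{(j)}|$ is comparable to a power of $2$.
If $2^e$ is the largest of these powers, sum by parts $n$ times along $v$ in the corresponding block.
The region then contributes $O(2^{e(C+4-n)})$.
So the sum over the regions converges absolutely and uniformly. This gives the existence of the limit, its independence of $w$, and (i), (ii).

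Suppose that $f$ is independent of $z^{(j)}$.
By (i) we may use a separate cutoff in each block and remove the one in $V_j$ first. Summation by parts shows that this first limit is $0$.
Next let $C$ be a good cone, and $l$ a rational linear form which is positive on its generators.
By (i), $R_\phi(1_C)$ is the limit of $\sum_{z\in C}\phi(z)e^{-sl(z)}$ as $s\to0$.
This sum is a rational function over $M$ of a fractional power of $e^{-s}$, which proves (iii).

In (iv), each Dirichlet series in the definition of $X$ is given for all $s$ by a regularized sum, and by (i) we may differentiate under $R_\phi$.
Hence all the $v_{\kappa\kappa'}$ vanish. We get $Z(\phi1_C)=R_\phi(1_C)$ and $X(\phi1_C,\iota)=-R_\phi(1_C\log\iota(Nz))$.
In the split case this is applied to each block, after writing $\phi$ as a sum of products.
Now (iv) follows from $N\fb=b\fc$.
\end{proof}

Next we compare cones with differential forms.
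Fix a smooth function $\rho_0\ge0$ with compact support in $\R_+$ and integral $1$.
Let $\alpha$ be the contraction of $\bigwedge_{i=1}^4\rho_0(x_i)dx_i$ with the Euler vector field, and put $\overline\alpha:=\int_0^\infty s^*\alpha\,ds/s$.
This is the pull-back to $V-\{0\}$ of a $3$-form on the sphere with integral $1$.
Let $\varpi$ be the pull-back of $\overline\alpha$ under $(g,y)\mapsto g^{-1}y$.
It is a closed $3$-form on $\GL(V)^+\times(V-\{0\})$, invariant under the diagonal action.

Put $\mathcal G:=\prod_j\GL(V_j)^+$.
Let $\mathbb T\subset\mathcal G$ be the group of positive diagonal matrices with determinant $1$ on each block.
Its dimension $e$ is $3$ in the field case and $2$ in the split case.
For a chain $c$ in $\mathcal G$, put $\tilde c:=c$ in the field case.
In the split case put $\tilde c:=c\times\R_+$, where $r\in\R_+$ acts by $r$ on $V_1$ and by $r^{-1}$ on $V_2$.
For an $e$-chain $c$ we define
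\begin{equation*}
h_c(z):=\int_{\tilde c\times\{z\}}\varpi.
\end{equation*}
In the split case, let $\varpi_1,\varpi_2$ be the $1$-forms defined in the same way for the two blocks.
Integrating over the two radial variables, and orienting $\R_+$ suitably, we get $h_c(z)=\int_{c\times\{z\}}\varpi_1\wedge\varpi_2$.
In both cases $h_c$ is smooth and homogeneous of degree $0$ in each block, hence tame.

A \emph{labelled simplex} is a smooth singular simplex in $\mathcal G$ with a label at each vertex.
In the field case a label is a good vector, and we require that distinct labels of one simplex have distinct colours.
In the split case a label is a pair $(v,w)\in V_1\times V_2$ of good vectors.
Faces inherit their labels, so labelled chains form a complex.

\begin{prp} \label{homotopy}
To each labelled $(e-1)$-simplex $\tau$ one can attach a tame function $\cK(\tau)$ with the following properties.
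\begin{enumerate}
\item[{\rm(i)}] $\cK(\gamma\tau)=\cK(\tau)\circ\gamma^{-1}$ for $\gamma\in\mathcal G$ as in Proposition \ref{reg}-(ii).
\item[{\rm(ii)}] For a labelled $e$-simplex $\sigma$, we have $\cK(\partial\sigma)=h_\sigma-g_\sigma$ up to a negligible function. Here $g_\sigma$ is a $\Z$-linear combination of indicator functions of good cones.
\item[{\rm(iii)}] For simplices in $\mathbb T$ with totally positive labels, the equality in (ii) is exact and the cones are spanned by labels.
In each block, $\cK(\tau)$ and $h_\sigma$ are then supported in a closed cone whose nonzero points have positive coordinates.
\end{enumerate}
\end{prp}

\begin{proof}
Consider the field case first. Let $\sigma\colon\Delta\to\mathcal G$ be a labelled simplex, and let $v\colon\Delta\to V$ be the affine map given by its labels. Put
\begin{equation*}
\Pi_{\sigma,z}\colon[0,1]\times\Delta\to\mathcal G\times V,\qquad(r,y)\mapsto(\sigma(y),\,(1-r)z-rv(y)).
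\end{equation*}
For a $2$-simplex $\tau$ this map avoids $\mathcal G\times\{0\}$, and we put $\cK(\tau)(z):=-\int\Pi_{\tau,z}^*\varpi$. Then (i) is clear.
For a $3$-simplex, the map meets $\mathcal G\times\{0\}$ exactly when the labels span a good cone containing $z$. It then does so transversally, at one interior point.
Stokes' theorem gives (ii): the face $r=0$ contributes $h_\sigma(z)$, the face $r=1$ a constant, and the interior point $\pm1$.
In the situation of (iii), $\varpi$ vanishes unless the second coordinate lies in a fixed closed cone of positive vectors.
So the face $r=1$ contributes nothing, and the supports are as stated.

To prove tameness, write $\cK(\tau)(z)=-\int_{\Sigma_z}\varpi_\tau$.
Here $\varpi_\tau$ is a smooth form on $\Delta\times S^3$, and $\Sigma_z$ is the set of pairs $(y,y')$ with $y'$ on the arc from $z$ to $-v(y)$.
The $\Sigma_z$ form a semialgebraic family of $3$-dimensional subsets of a compact set, so their volumes are bounded, by Crofton's formula.
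Complete the labels to good vectors $v_1,\dots,v_4$ of distinct colours.
Let $g_s$ multiply $v_i$ by $\exp(s)$ and fix the other three.
Let $f_s$ be the projective automorphism of $\Delta$ which multiplies by $\exp(s)$ the barycentric coordinates of the vertices labelled $v_i$.
Then $(f_s,g_s)$ maps $\Sigma_z$ onto $\Sigma_{g_sz}$, so
\begin{equation*}
\cK(\tau)(g_sz)=-\int_{\Sigma_z}(f_s,g_s)^*\varpi_\tau.
\end{equation*}
Every derivative at $s=0$ is therefore bounded independently of $z$.
This is the required estimate along $v_i$ in the region where the $i$-th coordinate is comparable to $|z|$. These four regions cover $V-\{0\}$.

Now consider the split case. For $g\in\mathcal G$ let $A_v(g)$ be the integral of $\varpi_1$ over $\{g\}\times[-v,z^{(1)}]$.
Likewise let $B_w(g)$ be the integral of $\varpi_2$ over $\{g\}\times[-w,z^{(2)}]$.
Up to terms independent of $z^{(1)}$, we have
\begin{equation*}
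dA_v=\varpi_1|_{\mathcal G\times\{z\}},\qquad A_{v'}-A_v=s_{vv'},
\end{equation*}
where $s_{vv'}$ is an integer-valued step function of $z^{(1)}$ with jumps on the rays of $v,v'$. The same holds for $B_w$.
For an edge $\tau$ with vertices $g_i$ and labels $(v_i,w_i)$, $i=0,1$, put
\begin{equation*}
\cK(\tau):=\int_\tau A_{v_0}\,dB_{w_0}+(A_{v_1}-A_{v_0})(g_1)\,B_{w_1}(g_1).
\end{equation*}
This function is tame and satisfies (i). For a triangle $\sigma$, Stokes' theorem gives, up to negligible functions,
\begin{equation*}
\begin{split}
\cK(\partial\sigma)&=h_\sigma+s_{v_0v_1}\bigl(B_{w_1}(g_2)-B_{w_1}(g_1)\bigr)+s_{v_0v_1}\bigl(B_{w_1}(g_1)-B_{w_2}(g_2)\bigr)\\
&=h_\sigma-s_{v_0v_1}s_{w_1w_2}.
\end{split}
\end{equation*}
This proves (ii).
Each discarded term involves $\varpi_j$ only at negatives of labels or on segments between them.
In the situation of (iii) these terms vanish, and $s_{vv'}$ is $\pm1_{C(v,v')}$ or $0$. The supports are as in the field case.
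\end{proof}

We now make the cycle of relative units a boundary.
In the field case let $\mathbf H$ be the spin group of $(k,Q)$.
In the split case let $\mathbf H$ be the special linear group of the first factor of $k$ over $\Q$, acting on the second factor by duality with respect to $Q$.
Let $H\subset\mathcal G\cap\SO(V)^0$ be the image of $\mathbf H(\R)$.
Through the map $m$, the group $\mathbf H(\Q_p)$ is $\SL_2(\Q_p)^2$, or its left factor in the split case.

Choose a compact open subgroup of the finite adelic points of $\mathbf H$ away from $p$, which fixes $\phi_1$ and acts trivially modulo $q^2$.
Let $\Gamma'\subset H$ be the image of its intersection with $\mathbf H(\Q)$.
Let $\Gamma\subset\Gamma'$ be the stabilizer of $M_2(\Z_p)$.
Then $\Gamma$ is an arithmetic group. It fixes every $\phi_P$, and it contains a subgroup $U^1$ of finite index $i_d$ in $U_k^1$.
By strong approximation \cite[Theorem 7.12]{PR}, the operator $T$ is given by a double coset $\coprod_i\gamma_i\Gamma\subset\Gamma'$. That is,
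\begin{equation} \label{hecke}
\phi_{TP}=\sum_i\phi_P\circ\gamma_i^{-1}.
\end{equation}

Let $\mathcal C$ be the complex of $\Gamma$-coinvariants of labelled chains in $H$ with rational coefficients.
We let $T$ act on it by $c\mapsto\sum_i\gamma_i^{-1}c$.
The space of labels is the join of four discrete sets in the field case, so it is $2$-connected. In the split case it is contractible.
The complex $\mathcal C$ computes the homology of a bundle over $\Gamma\backslash H$ with this fibre.
Hence $H_{e-1}(\mathcal C)=H_{e-1}(\Gamma\backslash H,\Q)$, which has finite dimension \cite{BS}.
We fix a nonzero $P_1\in\Q[T]$ which annihilates these spaces for all data of $k$ and $k'$.

Let $P=P_1P_2$ be a multiple of $P_1$. Choose $\epsilon$ as in \S\ref{secrel}, and put $U:=U^1\epsilon^\Z$. This is a lattice in $\mathbb T$.
Take a $U$-invariant triangulation of $\mathbb T$ in which $\mathbb T\cap H$ is a subcomplex, and subdivide it barycentrically.
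Give the vertices totally positive labels, $U$-equivariantly. In the field case, use the colour $j+1$ at the barycentres of the $j$-dimensional faces.

Let $\cD$ be a fundamental chain, modulo $U^1$, for the slab between $\mathbb T\cap H$ and $\epsilon(\mathbb T\cap H)$. We orient it so that $h_\cD\geq0$.
Modulo $U^1$ we have $\partial\cD=\epsilon C-C$, where $C$ is a fundamental cycle of $(\mathbb T\cap H)/U^1$.
By the choice of $P_1$, there is a labelled $e$-chain $B$ in $H$ with
\begin{equation} \label{bound}
\partial B=P_1C\quad\text{in }\mathcal C.
\end{equation}

\begin{prp} \label{formula}
We have
\begin{equation*}
\Xi_P(\xi)\equiv\sum_d\frac1{i_d}\Bigl(\ell\,R_{\phi_{P_2}}(h_B)-R_{\phi_P}(th_\cD)\Bigr).
\end{equation*}
\end{prp}

\begin{proof}
By Proposition \ref{homotopy}-(iii) we have $g_\cD=h_\cD-\cK(\partial\cD)$.
Summing over $U$, we get $\sum_ug_\cD(uz)=\sum_uh_\cD(uz)=1$ for totally positive $z$.
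By Lemma \ref{domain} and Proposition \ref{reg}-(iv), the contribution of $d$ to $\Xi_P(\xi)$ is therefore congruent to $-i_d^{-1}R_{\phi_P}(tg_\cD)$.

The function $\phi_P$ is $U$-invariant, $t$ is $U^1$-invariant, and $t\circ\epsilon=t+\ell$. So Proposition \ref{reg}-(ii) gives
\begin{equation*}
R_{\phi_P}(th_\cD)-R_{\phi_P}(tg_\cD)=R_{\phi_P}(t\,\cK(\partial\cD))=\ell\,R_{\phi_P}(\cK(C)).
\end{equation*}
By (\ref{hecke}), (\ref{bound}) and Proposition \ref{homotopy}-(ii),
\begin{equation*}
R_{\phi_P}(\cK(C))=R_{\phi_{P_2}}(\cK(\partial B))=R_{\phi_{P_2}}(h_B)-R_{\phi_{P_2}}(g_B).
\end{equation*}
The last term lies in $M$ by Proposition \ref{reg}-(iii), and $M\ell\equiv0$.
\end{proof}

It remains to compare the two terms in Proposition \ref{formula} for $k$ and $k'$.
We do this for the data over a fixed pair $(a,\fc)$, and after applying any embedding $M\to\mathbb C$.

The term with $h_\cD$ is the easier one.
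For totally positive $z$, the sum $\sum_{u\in U^1}h_\cD(uz)$ is the integral of $\varpi$ over the positive diagonal matrices $g$ of determinant $1$ with $0\le\log(g_1g_2/g_3g_4)\le\ell$.
It is therefore a function of $\nu(z)$, and this function is the same for all data.
By Proposition \ref{reg}-(i) we may compute $R_{\phi_P}(th_\cD)$ with a cutoff which depends only on $\nu(z)$.
Lemma \ref{coeff} now shows that $\sum_di_d^{-1}R_{\phi_P}(th_\cD)$ is the same for $k$ and $k'$.

For the term with $h_B$ we use the Weil representation $\omega$ of $\SL_2$ attached to $Q$ \cite{We}. It commutes with the orthogonal group.
Over $\R$ or $\Q_p$, identify the quadratic space with $(M_2,\det)$.
After a Fourier transform in the second column, $\omega$ becomes right multiplication, while the left action of $\SL_2$ is unchanged.
This has two classical consequences.
\begin{itemize}
\item[(a)] Over $\R$, the Casimir operator $\Omega$ of $\omega$ equals that of the left action.
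\item[(b)] Over $\Q_p$, the operator $T$ acting through $\omega$ sends $\Phi_P$ to $\Phi_{TP}$.
Indeed, the Fourier transform fixes $1_{M_2(\Z_p)}$, and the spherical Hecke algebra of $\GL_2(\Q_p)$ is commutative.
\end{itemize}

Let $\mathfrak h$ be the Lie algebra of $\SO(V)$, and $\mathcal S(V)$ the Schwartz space.
A cochain $\Psi\in\mathrm{Hom}(\bigwedge^j\mathfrak h,\mathcal S(V))$ gives a $\Gamma$-invariant $j$-form on $\SO(V)^0$. In the left invariant frame it is
\begin{equation*}
\vartheta(\phi_P,\Psi)(h):=\sum_z\phi_P(z)\Psi(h^{-1}z).
\end{equation*}
This construction commutes with the differentials.
Let $\Psi_0$ be the $3$-cochain such that $\Psi_0(h^{-1}x)$ is the pull-back of $\alpha$ under $h\mapsto h^{-1}x$.
This map has rank at most $3$, so $\Psi_0$ is a cocycle.
A Casimir element of an ideal of $\mathfrak h$, acting on the coefficients, is homotopic to zero on the cochain complex \cite{CE}.
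So by (a) there is a $2$-cochain $\Psi_1$ with $\Omega\Psi_0=d\Psi_1$.
Both $\Psi_0$ and $\Psi_1$ depend only on $a$.

For $P'\in\Q[T]$ and $g\in\SL_2(\R)$, put
\begin{equation*}
\Theta_{P'}(g):=\sum_{d\text{ over }(a,\fc)}\frac1{i_d}\int_{\tilde B}\vartheta(\phi_{d,P'},\omega(g)\Psi_0),
\end{equation*}
and define $\Theta'_{P'}$ in the same way for $k'$.
In the split case the integrand decays rapidly at both ends of $\R_+$, because the block components of $z$ stay away from $0$.
Thus $\Theta_{P'}(g)$ is the value of a tempered distribution on $\omega(g)\Psi_0$, and all its derivatives have moderate growth.
It is even, since $\phi_{d,P'}$ is even.
By Poisson summation it is left invariant under a principal congruence subgroup $\Gamma(N_0)$, where $N_0$ is prime to $p$ and depends only on the data.
By (b), we have $\Theta_{P'}=P'\Theta_1$, where $T$ now acts as the Hecke operator at $p$.

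By Proposition \ref{reg}-(i) and the definition of $\varpi$,
\begin{equation} \label{mellin}
\sum_{d\text{ over }(a,\fc)}\frac1{i_d}R_{\phi_{P_2}}(h_B)=\lim_{\delta\to0}\int_\delta^\infty s^{-2}\,\Theta_{P_2}\bigl(\mathrm{diag}(s,s^{-1})\bigr)\frac{ds}s.
\end{equation}
On the other hand, Stokes' theorem, (\ref{hecke}) and (\ref{bound}) give
\begin{equation*}
\begin{split}
\Omega\Theta_1(g)&=\sum_d\frac1{i_d}\int_{\tilde C}\vartheta(\phi_{d,P_1},\omega(g)\Psi_1)\\
&=\sum_d\ \sum_{z\in k^\times/U_k^1}\phi_{d,P_1}(z)\int_{\mathbb T^1}(\omega(g)\Psi_1)(h^{-1}z).
\end{split}
\end{equation*}
Here $\mathbb T^1:=\{\mathrm{diag}(r,r^{-1},r',r'^{-1})\mid r,r'>0\}$.
Its orientation is fixed by $h_\cD\ge0$ and $\partial\cD=\epsilon C-C$, so it is the same for all data.
The last integral depends only on $\nu(z)$ and $\sgn z$.
By Lemma \ref{coeff}, we conclude that
\begin{equation*}
\Omega(\Theta_1-\Theta_1')=0.
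\end{equation*}

Let $\mathcal W$ be the space of smooth even functions on $\Gamma(N_0)\backslash\SL_2(\R)$ which are killed by $\Omega$ and whose derivatives have moderate growth.
We claim that some nonzero $P_3\in\Q[T]$ annihilates $\mathcal W$.
Decompose an element of $\mathcal W$ by weight.
As $\Omega=0$, the lowering operator is injective in weights $\geq4$, and the raising operator is injective in weights $\le-4$.
So it suffices to treat the weights $0$ and $\pm2$.
In weight $0$, raising gives a holomorphic modular form of weight $2$, and its kernel consists of the constants.
In weight $2$, lowering lands in weight $0$, and its kernel consists of holomorphic modular forms. Weight $-2$ is the complex conjugate of this.
The modular forms of weight $2$ embed in $H^1(\Gamma(N_0),\mathbb C)$, which has finite dimension and on which $T$ acts rationally. This proves the claim.

The polynomial $P_3$ depends only on $N_0$ and $p$. Put $P_0:=P_1P_3$.
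If $P=P_1P_2$ is a multiple of $P_0$, then $\Theta_{P_2}-\Theta'_{P_2}=P_2(\Theta_1-\Theta'_1)=0$.
So the left-hand side of (\ref{mellin}) is the same for $k$ and $k'$.
Together with Proposition \ref{formula}, this proves Lemma \ref{key}. \qed

\section{CM-periods and Stark units.} \label{secapp}

We regard number fields as subfields of $\mathbb C$. First we return to Conjecture \ref{YC}.

\begin{crl} \label{cor}
Let $K$ be a CM-field which is abelian over a real quadratic field $F$, and let $E\subset K$ be a totally real quadratic extension of $F$. Then
\begin{equation*}
g_{K/E}(\tau)/g_{K/F}(\tau)\in U_E^\Q\qquad(\tau\in\Gal(K/E)).
\end{equation*}
In particular, Conjecture \ref{YC} for $K/F$ implies Conjecture \ref{YC} for $K/E$.
\end{crl}

\begin{proof}
Let $\chi$ be an odd character of $G$, and put $\xi:=\chi\circ N$.
Then $L(0,\xi)=L(0,\chi)L(0,\chi\eta)\ne0$.
Theorem \ref{char} and the symmetry between the two embeddings of $E$ over $F$ give
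\begin{equation*}
2\,\frac{X(\xi,\mathrm{id}_E)}{L(0,\xi)}-\frac{X(\chi,\mathrm{id}_F)}{L(0,\chi)}-\frac{X(\chi\eta,\mathrm{id}_F)}{L(0,\chi\eta)}\in M\otimes\log U_E.
\end{equation*}
Multiply by $\xi(\tau)=\chi(\tau)=\chi\eta(\tau)$ and sum over all odd $\chi$.
Each Galois orbit of characters contributes a trace, which lies in $\Q\log U_E$.
The total is $2|G|\log(g_{K/E}(\tau)/g_{K/F}(\tau))$.
\end{proof}

Finally, let $F$ be totally real of any degree. Let $K\subset\R$ be abelian over $F$, and assume that $|S|\ge3$.
Kashio extended Conjecture \ref{YC} to a statement \cite[Conjecture 4]{Ka} which implies, under a condition on $S$, that the numbers $\exp(\zeta_S'(0,\tau))$ are algebraic \cite[Proposition 5]{Ka}.
Stark's conjecture asserts in addition that they are roots of units of $K$.
We show that this second assertion follows from the first under the following hypothesis.
\begin{itemize}
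\item[(L)] Logarithms of positive algebraic numbers which are linearly independent over $\Q$ are algebraically independent.
\end{itemize}
This is a special case of Schanuel's conjecture.
OpenAI announced a proof of that conjecture in December 2026 (see \cite[Remark 1]{La}). As that proof has not yet been refereed, we keep (L) as an assumption. It is not used elsewhere in this paper.

\begin{prp}
Assume {\rm(L)}. If $\exp(\zeta_S'(0,\tau))$ is algebraic for all $\tau\in G$, then
\begin{equation*}
\exp(\zeta_S'(0,\tau))\in(\mathcal O_K^\times\cap\R_+)^\Q\qquad(\tau\in G).
\end{equation*}
\end{prp}

\begin{proof}
Regard $W:=\Qb\cap\R_+$ as a $\Q$-vector space under multiplication, and let $W_K$ be its subspace $(\mathcal O_K^\times\cap\R_+)^\Q$.
By (L), the logarithm embeds the symmetric algebra of $\Qb\otimes W$ in $\mathbb C$.
Put $y_\chi:=\sum_\tau\chi(\tau)\otimes\exp(\zeta_S'(0,\tau))$, so that $\log y_\chi=L_S'(0,\chi)$.

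Suppose that $y_\chi\neq0$. As $|S|\ge3$, the character $\chi$ is nontrivial.
The functions $L_S(s,\chi')$ and $L(s,\chi')$ then have simple zeros at $s=0$ for every Galois conjugate $\chi'$ of $\chi$.
So the $\chi'$-part of $\Qb\otimes\mathcal O_K^\times=\Qb\otimes W_K$ is a line, spanned by some $u_{\chi'}$.
Stark's conjecture is a theorem for rational valued characters \cite[Chapter II]{Ta}.
For the sum of the $\chi'$, it says that $\prod_{\chi'}L_S'(0,\chi')$ is a nonzero algebraic multiple of $\prod_{\chi'}\log u_{\chi'}$.

Hence $\prod y_{\chi'}$ and $\prod u_{\chi'}$ are proportional in the symmetric algebra.
By unique factorization, $y_\chi$ is proportional to one of the $u_{\chi'}$, so it lies in $\Qb\otimes W_K$.
Fourier inversion on $G$ shows that $\exp(\zeta_S'(0,\tau))$ lies in $W\cap(\Qb\otimes W_K)=W_K$.
\end{proof}

The argument does not determine which conjugate $\chi'$ occurs, so it does not give Stark's reciprocity law.

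\end{document}
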